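\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\POm}{{\rm P}\Omega}
\newcommand{\Alt}{{\rm Alt}}

\begin{document}

\title{Closure numbers of finite simple groups:\\ a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The closure number $k(G)$ of a finite group $G$ is the least $k$ such that every faithful action of $G$ is $k$-closed. Freedman, Giudici and Praeger showed that $k(A_n)=n-1$, and bounded $k(G)$ for the other nonabelian simple groups. We give simpler proofs of these results. For the alternating groups our argument is an elementary one about $3$-cycles, and does not use the classification of finite simple groups. For the other groups we retain the known base size bounds for non-standard actions. The rest of the original proof is replaced by one closure criterion and a direct construction of bases for subspace actions. This gives $k(G)\le n+2$ for every simple classical group of dimension $n$.
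\end{abstract}

\section{Introduction}

Let $G$ be a finite group acting faithfully on a set $\Omega$. Wielandt's \emph{$k$-closure} $G^{(k),\Omega}$ consists of the permutations of $\Omega$ that agree, on each $k$-tuple of points, with some element of $G$ \cite{W}. It is a group containing $G$, and it can only shrink as $k$ grows. We call $G$ \emph{$k$-closed} on $\Omega$ if $G^{(k),\Omega}=G$. The \emph{closure number} $k(G)$ is the least $k$ for which $G$ is $k$-closed in all of its faithful actions.

Exactly six nonabelian simple groups have closure number $2$ \cite{AIPT}, and those linear groups with closure number $3$ have recently been determined, apart from the family $\PSL(n,2)$ \cite{GYZ}. The general results on simple groups are the two theorems of Freedman, Giudici and Praeger \cite{FGP}. In this paper we reprove both. The first is exact.

\begin{theorem}\label{t:An}
If $n\ge5$, then $k(A_n)=n-1$.
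\end{theorem}

A \emph{base} is a set of points whose pointwise stabiliser is trivial, and the substance of Theorem~\ref{t:An} is that every faithful action of $A_n$ has a base of size at most $n-2$. In \cite{FGP} this is assembled from separate results on subsets, on partitions and on primitive subgroups. It also follows from the main results of \cite{AB} or, as observed by Cameron (see \cite[Section 2.2]{AB}), from Whiston's theorem on independent sets \cite{Wh}. All three routes depend on the classification of finite simple groups. Ours asks only whether the point stabiliser contains a $3$-cycle. It is self-contained for $n\ge9$, and for $n\le8$ it uses the lists of maximal subgroups of $A_5,\dots,A_8$.

\begin{theorem}\label{t:rest}
Let $G$ be a finite nonabelian simple group, isomorphic to no alternating group.
\begin{enumerate}
\item[\upshape(a)] If $G$ is sporadic, then $k(G)\le6$.
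\item[\upshape(b)] If $G$ is exceptional of Lie type, then $k(G)\le7$.
\item[\upshape(c)] If $G$ is classical and its natural module has dimension $n$, then $k(G)\le n+2$. The groups in Table~\ref{tab} satisfy the smaller bounds shown there.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{Simple classical groups for which the bound $n+2$ is lowered.}\label{tab}
\begin{tabular}{ccc}
\hline
$G$ & Bound for $k(G)$ & Dimensions\\
\hline\hline
$\PSL(n,2)$ & $n+1$ & $n=3$ or $n\ge5$\\
$\PSU(n,q)$ & $n+1$ & $n=3$ or $n\ge5$\\
$\PSp(n,q)$ & $n+1$ & $n\ge6$\\
$\POm^\varepsilon(n,q)$ & $n$ & $n\ge11$\\
\hline
\end{tabular}
\end{table}

This contains \cite[Theorem 1.2]{FGP}. That theorem has the same bounds for linear groups, the other bounds of Table~\ref{tab} in fewer dimensions, and the bound $\lfloor n/3+12\rfloor$ in the remaining cases. Here $n+2\le\lfloor n/3+12\rfloor$ for $n\le15$, while our table covers all the non-linear groups with $n\ge16$.

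Like \cite{FGP}, we use the published base size bounds for non-standard actions (Theorem~\ref{t:known}) in proving Theorem~\ref{t:rest}. We do not simplify those bounds, and part (b), which is immediate from them, is deduced exactly as before. The gain is in parts (a) and (c).

For (a), a divisibility argument (Proposition~\ref{p:crit}) replaces the analysis of intransitive and imprimitive actions, and the results on maximal subgroups of alternating groups, used in \cite{FGP}. For (c), we treat subspaces of all dimensions together, and so need neither the general bounds of Halasi, Liebeck and Mar\'oti \cite{HLM} nor the tables of bases of Moscatiello and Roney-Dougal \cite{MR}. We also supply an argument for $\PSU(3,5)$, which has an action overlooked in the arXiv version of \cite{FGP}. No result of \cite{FGP} is assumed.

\begin{question}
Can the bound $k(G)\le n+2$ for classical groups be proved without the classification of finite simple groups?
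\end{question}

\section{Preliminaries on $k$-closures}

Actions are on the right, and primitive actions have degree greater than $1$. We write $b(G^\Omega)$ for the least size of a base for $G$ on $\Omega$.

Let $G$ be simple and let $\Delta$ be a $G$-orbit with $|\Delta|>1$. A maximal subgroup containing a point stabiliser determines an invariant partition of $\Delta$ on which $G$ is primitive, and hence faithful. We call this partition a \emph{primitive quotient} of $\Delta$. The first lemma is Wielandt's \cite[Theorem 5.12]{W}, in the form used in \cite{FGP}.

\begin{lemma}\label{l:W}
Let a nonabelian simple group $G$ act faithfully on $\Omega$. If some orbit has a primitive quotient $\Sigma$ with $b(G^\Sigma)<k$, then $G$ is $k$-closed on $\Omega$. In particular, $k(G)\le k$ if every primitive action of $G$ has base size less than $k$.
\end{lemma}

\begin{proof}
Choosing one point from each member of a smallest base in $\Sigma$ gives a base $B\subseteq\Omega$ with $|B|<k$. Let $x\in G^{(k),\Omega}$. After multiplying by an element of $G$, we may suppose that $x$ fixes $B$ pointwise. For each $\omega\in\Omega$, some $g\in G$ agrees with $x$ on $B\cup\{\omega\}$, and then $g=1$. So $x=1$.
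\end{proof}

The next result allows a few primitive actions to have larger bases. It develops the ideas of \cite[Lemmas 2.3 and 2.5]{FGP}. The new point is condition (iii), which can hold even when there is no base of size $k$.

\begin{proposition}\label{p:crit}
Let $G$ be a nonabelian simple group, let $k\ge2$, and let $\mathcal E$ be the collection of primitive $G$-sets with base size at least $k$. Suppose that, for all $\Sigma,\Sigma'\in\mathcal E$,
\begin{enumerate}
\item[\upshape(i)] $G$ is $k$-closed on $\Sigma$;
\item[\upshape(ii)] the stabiliser of a point of $\Sigma$ is intransitive on $\Sigma'$; and
\item[\upshape(iii)] the orders of the stabilisers of the $k$-tuples from $\Sigma$ have greatest common divisor $1$.
\end{enumerate}
Then $k(G)\le k$.
\end{proposition}

\begin{proof}
Let $G$ act faithfully on $\Omega$, and put $X=G^{(k),\Omega}$. Since $X$ and $G$ have the same orbits, we may discard the fixed points. Choose a primitive quotient $\Sigma(\Delta)$ of each orbit $\Delta$. By Lemma~\ref{l:W}, we may assume that all of these lie in $\mathcal E$.

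As $k\ge2$, the group $X$ preserves each partition $\Sigma(\Delta)$. Choosing representatives shows that an element of $X$ agrees with some element of $G$ on any $k$ parts. By (i), therefore, $X$ induces $G$ on $\Sigma(\Delta)$. Fix an orbit $\Delta_0$, and let $N$ be the kernel of $X$ on $\Sigma(\Delta_0)$. Then $X=GN$, and we must show that $N=1$.

Let $\Delta$ be any orbit, and let $\sigma\in\Sigma(\Delta_0)$. Considering pairs of parts, we see that each $N$-orbit on $\Sigma(\Delta)$ lies in a $G_\sigma$-orbit. So $N$ is intransitive on $\Sigma(\Delta)$ by (ii). Since $N$ is normal in $X$, it is trivial on $\Sigma(\Delta)$ by primitivity.

Now let $\omega\in\Delta$, and let $S$ be the stabiliser in $G$ of a $k$-tuple $(\sigma_1,\dots,\sigma_k)$ from $\Sigma(\Delta)$. We claim that $|\omega^N|$ divides $|S|$. Replacing $S$ by a conjugate, we may assume that $\omega\in\sigma_1$. Each $x\in N$ agrees with some $g\in G$ at $\omega$ and at one point from each of $\sigma_2,\dots,\sigma_k$, and such a $g$ lies in $S$. Hence $\omega^N\subseteq\omega^S$. As $S$ normalises $N$, the images of $\omega^N$ under $S$ partition $\omega^S$, which proves the claim. By (iii), $|\omega^N|=1$. Thus $N=1$.
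\end{proof}

Note that (ii) is automatic if $\Sigma$ and $\Sigma'$ are isomorphic $G$-sets, and (iii) is automatic if $b(G^\Sigma)=k$.

\section{From bases to closures}

We record here the base size results needed for Theorem~\ref{t:rest}. They play no part in the proof of Theorem~\ref{t:An}. As usual, odd-dimensional orthogonal groups are taken over fields of odd order.

\begin{definition}
Let $G$ be a simple classical group over $\mathbb F_q$, with natural module $V$ of dimension $n$. A \emph{subspace action} of $G$ is a primitive action on an orbit of one of the following:
\begin{enumerate}
\item[\upshape(a)] subspaces of dimension $d\le n/2$, required to be nondegenerate or totally singular unless $G$ is linear;
\item[\upshape(b)] nonsingular $1$-spaces, where $G$ is orthogonal and $q$ is even;
\item[\upshape(c)] quadratic forms polarising to the form on $V$, where $G$ is symplectic and $q$ is even.
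\end{enumerate}
If $G$ is not isomorphic to an alternating group, then a primitive action of $G$ is \emph{standard} when it is equivalent to a subspace action of some classical group isomorphic to $G$, and \emph{non-standard} otherwise.
\end{definition}

\begin{theorem}\label{t:known}
Let $G$ be as in Theorem~\ref{t:rest}, acting primitively on $\Sigma$, and put $b=b(G^\Sigma)$.
\begin{enumerate}
\item[\upshape(i)] {\upshape\cite[Theorem 1]{BLS}} If $G$ is exceptional of Lie type, then $b\le6$.
\item[\upshape(ii)] {\upshape\cite[Theorem 1]{BOW}} If $G$ is sporadic, then $b\le5$ unless $(G,|\Sigma|,b)$ is one of
\[(M_{23},23,6),\quad (Co_3,276,6),\quad (Co_2,2300,6),\quad (M_{24},24,7).\]
\item[\upshape(iii)] {\upshape\cite[Theorem 1.1]{B}} If $G$ is classical and the action is non-standard, then $b\le4$. This bound also holds for the almost simple subgroups of ${\rm Sym}(\Sigma)$ with socle $G$, provided that $G\ne\PSU(6,2)$.
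\item[\upshape(iv)] {\upshape\cite[Proposition 4.1]{B}, \cite[Theorem 1]{BGS}} If $G$ is $\PSL(2,q)$ or $\PSU(3,q)$ and the action is non-standard, then $b\le3$, unless $G=\PSU(3,5)$ with point stabiliser $A_7$ and degree $50$.
\end{enumerate}
\end{theorem}

The exception in (iv) is genuine, since $|\PSU(3,5)|=126000>50^3$. It is missing from \cite[Lemma 3.5(iv)]{FGP}.

\begin{proof}[Proof of Theorem~\ref{t:rest}(b)]
Combine Theorem~\ref{t:known}(i) with Lemma~\ref{l:W}.
\end{proof}

\subsection{Bases for the alternating groups}

Let $G=A_n$ with $n\ge5$, let $H$ be a maximal subgroup of $G$, and let $\Sigma$ be the set of right cosets of $H$. Write $I=\{1,\dots,n\}$. We use two elementary facts.

First, a permutation group generated by $3$-cycles contains the alternating group on each of its orbits. Second, for subgroups $J\le K\le G$,
\begin{equation}\label{e:index}
b(K^\Sigma)\le b(J^\Sigma)+\lfloor\log_2|K:J|\rfloor .
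\end{equation}
Indeed, the stabiliser in $K$ of a base for $J$ has order at most $|K:J|$, and the order of a nontrivial group is at least halved by fixing a point that it moves.

\begin{lemma}\label{l:with}
If $H$ contains a $3$-cycle, then $b(G^\Sigma)\le n-2$.
\end{lemma}

\begin{proof}
The orbits of the group generated by the $3$-cycles in $H$ form an $H$-invariant partition $P$ of $I$. It has a part $A$ with $3\le|A|<n$. By maximality, $H$ is the stabiliser of $P$, so we identify $\Sigma$ with the $G$-orbit of $P$. Since a transposition inside $A$ fixes $P$, this is also the $S_n$-orbit of $P$.

Let $a\in A$, let $a'$ lie in another part $A'$, and put $t=(a,a')$. Consider the pairs of points that share a part in exactly one of $P$ and $P^t$. They are the edges of a complete bipartite graph, with sides $\{a,a'\}$ and $(A\cup A')\setminus\{a,a'\}$. Only the second side contains two points from the same part of $P$. So every element fixing both $P$ and $P^t$ fixes the set $\{a,a'\}$.

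Choose a tree on $n-2$ points of $I$ in which every edge joins $A$ to $I\setminus A$. Suppose that $h\in G$ fixes $P$, and fixes $P^t$ for each of the $n-3$ transpositions $t$ given by the edges. Then $h$ fixes every edge of the tree. As there are at least two edges, it fixes every vertex. An even permutation fixing $n-2$ points is trivial, so these $n-2$ partitions form a base.
\end{proof}

\begin{lemma}\label{l:without}
If $H$ contains no $3$-cycle and $n\ge9$, then $b(G^\Sigma)\le n-2$.
\end{lemma}

\begin{proof}
We begin with Bochert's argument \cite{Bo} that $H$ has a base on $I$ of size at most $m:=\lfloor n/2\rfloor$. Let $B$ be a smallest such base, and suppose that $|B|>n/2$. Then $I\setminus B$ is not a base, so some $g\in H\setminus\{1\}$ has its support inside $B$. Pick $a$ in this support. Some $g'\in H\setminus\{1\}$ fixes $B\setminus\{a\}$ pointwise, and it must move $a$. The supports of $g$ and $g'$ meet only in $a$, so $[g,g']$ is a $3$-cycle, a contradiction.

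We may thus assume that $\{1,\dots,m\}$ is a base for $H$ on $I$. Put $c=(1,2,3)$, and define
\[
L=H\cap H^c\cap H^{c^2},\qquad K=L\cap\bigcap_{i=4}^m H^{(1,2,i)} .
\]
Then $K$ is the pointwise stabiliser of at most $m$ points of $\Sigma$. We show that it is very small.

Suppose that $h\in K$ fixes $1$ and $2$, and let $s=(1,2,i)$ with $3\le i\le m$. Since $h\in H\cap H^s$, the group $H$ contains
\[
h^{-1}\cdot shs^{-1}=(1,2,i^h)(1,2,i)^{-1}.
\]
This is a $3$-cycle unless $i^h=i$. So $h$ fixes $1,\dots,m$, and we conclude that $K_{1,2}=1$.

Next, let $M=\langle c^h\mid h\in L\rangle$, and let $\Delta$ be the $M$-orbit containing $1,2,3$. Then $\Alt(\Delta)\le M\le\langle L,c\rangle$. As $c$ normalises $L$, the derived subgroup of $\Alt(\Delta)$ lies in $L$, and so contains no $3$-cycle. Hence $|\Delta|\le4$.

The group $K$ permutes the orbits of $M$, so the setwise stabiliser $J=K_\Delta$ has index at most $n/3$ in $K$. Since $K_{1,2}=1$, the group $J$ acts faithfully on $\Delta$ and has order at most $12$. It follows that $b(J^\Sigma)\le2$. This is clear if $|J|\le6$. Otherwise $J$ is $D_8$ or $A_4$, and a point of $\Sigma$ moved by the derived subgroup of $J$ has a stabiliser in $J$ of order at most $3$.

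Now \eqref{e:index} gives
\[
b(G^\Sigma)\le m+2+\lfloor\log_2(n/3)\rfloor .
\]
Put $r=n-m$. Then $r\ge5$, so $n/3\le2r/3<2^{r-3}$. The right-hand side is therefore at most $m+2+(r-4)=n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:An}]
Since $A_n$ is $(n-2)$-transitive on $I$, its $(n-2)$-closure there is $S_n$. So $k(A_n)\ge n-1$. For the reverse inequality it suffices, by Lemma~\ref{l:W}, to show that $b(G^\Sigma)\le n-2$ for every $H$.

The last two lemmas leave the case where $n\le8$ and $H$ contains no $3$-cycle; see \cite{atlas} for these subgroups. If $n=5$, then $H=D_{10}$. Its order is a product of two primes, so $b(G^\Sigma)\le3$. If $n=6$, then $3$ divides $|H|$. An outer automorphism of $A_6$ then takes $H$ to a subgroup containing a $3$-cycle, and Lemma~\ref{l:with} applies. If $n=7$ or $8$, then the action is equivalent to that of $G\le A_8\cong\GL(4,2)$ on the $15$ nonzero vectors of $\mathbb F_2^4$, and a basis is a base of size $4$.
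\end{proof}

\section{Bases for the classical groups}

Let $G$ be a simple classical group in a subspace action on $\Sigma$. Let $V$ be the natural module, of dimension $n$, and let $\widehat G$ be the corresponding group ${\rm SL}(V)$, ${\rm SU}(V)$, ${\rm Sp}(V)$ or $\Omega(V)$. Members of $\Sigma$ form a base when every $h\in\widehat G$ fixing them is a scalar.

Graphs of linear maps are a familiar source of such bases; compare \cite[Section 3]{HLM}. For $1$-spaces and for quadratic forms, the bounds below are essentially those of \cite{MR}, and several of our bases are close to the ones given there.

\begin{lemma}\label{l:lin}
Let $V$ be an $n$-dimensional space over $\mathbb F_q$, and let $0<d<n$. There is a set of at most $n+1$ subspaces of dimension $d$, or at most $n$ if $q=2$, such that only the scalars in $\GL(V)$ fix all of them.
\end{lemma}

\begin{proof}
By duality, assume that $d\le n/2$. Take a basis $e_1,\dots,e_n$, with subscripts read modulo $n$, and put $U_i=\langle e_i,\dots,e_{i+d-1}\rangle$. Since $U_i\cap U_{i-d+1}=\langle e_i\rangle$, an element fixing $U_1,\dots,U_n$ is diagonal. It is trivial if $q=2$. In general, it is scalar if it also fixes $\langle e_i+e_{d+1}+\dots+e_n\mid 1\le i\le d\rangle$.
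\end{proof}

In the next three lemmas, $V$ is unitary with $n\ge3$, or symplectic or orthogonal with $n\ge4$. The nondegenerate form $(\,,)$ is linear in its first argument, and $(y,x)=\epsilon\overline{(x,y)}$. Here $\epsilon=-1$ in the symplectic case and $\epsilon=1$ otherwise, and the bar is trivial unless $V$ is unitary. In the orthogonal case, $Q$ denotes the quadratic form. We use the following textbook facts \cite{KL,T}.

\begin{enumerate}
\item[(F1)] A nondegenerate space is spanned by its singular vectors, unless it is unitary of dimension $1$ or orthogonal and anisotropic (so of dimension at most $2$). Hence, if $Y$ is a nondegenerate orthogonal space of dimension at least $5$ and $0\ne z\in Y$ is singular, then $Y\cap z^\perp$ is spanned by singular vectors and is not totally singular.
\item[(F2)] If a nontrivial isometry of an orthogonal space fixes a hyperplane $z^\perp$ pointwise, then $z$ is nonsingular and the isometry is a reflection. If $n$ is even, then neither a reflection nor its negative lies in $\Omega(V)$.
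\item[(F3)] If $z$ is singular and $y\in z^\perp$, then $\widehat G$ contains the Eichler transformation
\[x\mapsto x+(x,z)y-\epsilon(x,y)z-a(x,z)z,\]
where $a=0$, $a=Q(y)$ or $a+\bar a=(y,y)$ in the symplectic, orthogonal and unitary cases, respectively.
\item[(F4)] The group $\widehat G$ is transitive on the totally singular $d$-spaces, unless $V$ is orthogonal and $n=2d$. In that case two of them lie in the same orbit if and only if their intersection has even codimension in each.
\end{enumerate}

\begin{lemma}\label{l:main}
Suppose that $\Sigma$ consists of nondegenerate $d$-spaces, or of totally singular $d$-spaces with $d<n/2$. Then $b(G^\Sigma)\le n$. If $V$ is orthogonal and $n\notin\{5,7\}$, then $b(G^\Sigma)\le n-1$.
\end{lemma}

\begin{proof}
Let $U\in\Sigma$. If $U$ is nondegenerate, put $U'=U$. Otherwise, choose a totally singular $d$-space $U'$ with $U\oplus U'$ nondegenerate, so that $U'\in\Sigma$ by (F4). In both cases the form identifies $U'$ with the dual of $U$. Put $Y=(U+U')^\perp$, which is nonzero.

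When $U$ is nondegenerate, we may assume by (F1) that $Y$ is spanned by singular vectors. The only case in doubt is that of $2$-spaces for $\Omega^-(4,q)$, and there we interchange $U$ and $U^\perp$ if necessary.

Let $u\in U'$ and $w\in Y$, with $w$ singular if $U$ is nondegenerate. Apply (F3), with $(z,y)=(w,-\epsilon u)$ if $U$ is nondegenerate and $(z,y)=(u,w)$ otherwise. This shows that $\Sigma$ contains a subspace
\[
U(u,w)=\{x+(x,u)(w-a'u)\mid x\in U\},
\]
where $a'$ is a scalar, equal to $0$ if $U$ is nondegenerate. Suppose that $h\in\widehat G$ fixes $U$, $U'$ and $U(u,w)$. Then $h$ fixes $Y$, and comparing the components in $U$ and in $Y$ gives
\begin{equation}\label{e:graph}
(x,u)\,wh=(xh,u)\,w\qquad\text{for all }x\in U.
\end{equation}

Take a basis $u_1,\dots,u_d$ of $U'$, and a basis $w_1,\dots,w_m$ of a nonzero subspace $W\le Y$, with each $w_j$ singular if $U$ is nondegenerate. Assume that $U+W$ is not totally singular. Let
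\[
\mathcal B=\{U,U'\}\cup\{U(u_i,w_j)\mid i=1\text{ or }j=1\}.
\]
Then $|\mathcal B|\le d+m$ if $U$ is nondegenerate, and $|\mathcal B|\le d+m+1$ otherwise. In both cases, $|\mathcal B|\le\dim(U+U'+W)$.

Suppose that $h$ fixes each member of $\mathcal B$. By \eqref{e:graph}, the pair $(u_1,w_1)$ gives $w_1h=\mu w_1$ for some scalar $\mu$. The pairs $(u_i,w_1)$ then show that $h$ acts as $\mu$ on $U$, and the pairs $(u_1,w_j)$ show that it acts as $\mu$ on $W$. As $U+W$ is not totally singular, $\mu\bar\mu=1$. By duality, $h$ acts on $U'$ as $\bar\mu^{-1}=\mu$. So $h$ is scalar on $U+U'+W$, and taking $W=Y$ gives $b(G^\Sigma)\le n$.

Finally, let $V$ be orthogonal with $n\notin\{5,7\}$. If $U$ is totally singular and $d\ge2$, then the base just found has size at most $n-d+1\le n-1$. Otherwise $\dim Y\ge n/2$, and we take $W$ to be a hyperplane of $Y$, chosen as follows.
\begin{itemize}
\item If $n$ is even, choose $W$ to be spanned by singular vectors when $U$ is nondegenerate, and to contain a nonsingular vector when $U$ is singular.
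\item If $n$ is odd, then $\dim Y\ge5$. Take $W=Y\cap z^\perp$ with $0\ne z\in Y$ singular, which is admissible by (F1).
\end{itemize}
Now $|\mathcal B|\le n-1$ and $\mu=\pm1$. The isometry $\mu h$ fixes the hyperplane $U+U'+W$ pointwise, and this hyperplane is $z^\perp$ if $n$ is odd. So $h$ is scalar by (F2).
\end{proof}

\begin{lemma}\label{l:half}
Suppose that $\Sigma$ consists of totally singular $d$-spaces and $n=2d$. Then $b(G^\Sigma)\le d+5$ if $V$ is orthogonal and $d$ is odd, and $b(G^\Sigma)\le d+3$ otherwise.
\end{lemma}

\begin{proof}
Write $V=U\oplus U'$ with $U\in\Sigma$ and $U'$ totally singular, and take dual bases $e_1,\dots,e_d$ of $U$ and $f_1,\dots,f_d$ of $U'$. By (F4), $U'\in\Sigma$ unless $V$ is orthogonal and $d$ is odd. In that case $\Sigma$ contains $\langle e_i,f_j\mid j\ne i\rangle$ for $i=1,2,3$, and the pairwise intersections of these three subspaces span $U'$. So by fixing two or four members of $\Sigma$, respectively, we force $h\in\widehat G$ to fix $U$ and $U'$.

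Let $r=2$ if $V$ is orthogonal, and $r=1$ otherwise. Then $r<d$, as $G$ is simple. For each $r$-space $R\le U'$, some $t\in\widehat G$ fixes $U'$ pointwise and satisfies $V(t-1)=R$: use a transvection if $r=1$, and (F3) if $r=2$. Then $Ut$ is the graph of a linear map $\phi\colon U\to U'$ with image $R$. If $h$ also fixes $Ut$, then $h$ commutes with $\phi$, and so fixes $R$.

By Lemma~\ref{l:lin}, at most $d+1$ choices of $R$ force $h$ to be scalar on $U'$. By duality it is then scalar on $U$. The two scalars are equal, since $h$ commutes with a nonzero map $\phi$.
\end{proof}

\begin{lemma}\label{l:even}
Let $q$ be even. If $V$ is orthogonal and $\Sigma$ consists of nonsingular $1$-spaces, then $b(G^\Sigma)\le n-1$. If $V$ is symplectic and $\Sigma$ consists of quadratic forms, then $b(G^\Sigma)\le n+1$, and $b(G^\Sigma)\le n$ when $n\ge6$.
\end{lemma}

\begin{proof}
In the first case, the members of $\Sigma$ span $V$ by irreducibility, so some $n-1$ of them span a hyperplane. An isometry fixing a nonsingular $1$-space acts on it by a square root of $1$, that is, trivially. Now apply (F2).

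In the second case, fix $Q\in\Sigma$. If $Q(v)=0$, then the transvection $x\mapsto x+(x,v)v$ takes $Q$ to the form $x\mapsto Q(x)+(x,v)^2$. An element fixing both of these forms fixes $v$. By (F1), we can let $v$ run through a basis of $V$. If $n\ge6$, we can instead let it run through a basis of $z^\perp$ for a nonzero $Q$-singular vector $z$, and apply (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rest}(c)]
The isomorphisms between classical groups are listed in \cite[Proposition 2.9.1]{KL}. Using them, we may assume that $G$ is linear, unitary with $n\ge3$, symplectic with $n\ge4$, or orthogonal with $n\ge7$. Let $k$ be the asserted bound. We claim that every primitive action of $G$ has base size less than $k$, apart from the actions of $\PSU(3,5)$ of degree $50$.

For the subspace actions of $G$ itself, this follows from Lemmas~\ref{l:lin}--\ref{l:even}. For non-standard actions it follows from Theorem~\ref{t:known}(iii) and (iv), since $k\ge5$ unless $G$ is $\PSL(2,q)$, $\PSL(3,2)\cong\PSL(2,7)$ or $\PSU(3,q)$, and $k=4$ for these groups. The other standard actions arise from isomorphisms, in two situations.

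In the first, $n=4$ and $k=6$, and the isomorphic group is one of $\POm^\pm(6,q)$, $\Omega(5,q)$, $\PSU(4,2)$ and $\PSp(4,3)$. The totally singular $3$-spaces for $\POm^+(6,q)$ correspond to the points and hyperplanes for $\PSL(4,q)$. So Lemmas~\ref{l:lin}--\ref{l:even} give a base of size at most $5$ in every case.

In the second, $G\cong\PSL(2,q)$ and $k=4$. The same lemmas give bases of size at most $3$ for the subspace actions of $\PSL(2,q)$, $\PSL(3,2)$ and $\Omega^-(4,q^{1/2})$. A subspace action of $\PSp(2,q)$, $\PSU(2,q)$ or $\Omega(3,q)$ is either the action on the projective line, or has a dihedral point stabiliser $H$. In the latter case, let $T$ be a cyclic subgroup of index $2$ in $H$. Choose a conjugate $H^g\ne H$ that does not contain the involution of $T$, if there is one. The group $T\cap T^g$ is normal in $\langle H,H^g\rangle=G$, so is trivial. Hence $|T\cap H^g|\le2$, and so $T\cap H^g=1$ by the choice of $g$. Thus $|H\cap H^g|\le2$, and a third point completes a base. This proves the claim.

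By Lemma~\ref{l:W}, only $G=\PSU(3,5)$ remains. We apply Proposition~\ref{p:crit} with $k=4$, so that $\mathcal E$ consists of the actions of degree $50$. Each of these preserves a Hoffman--Singleton graph, whose automorphism group is $G.2$ \cite[Chapter 10]{BvM}. Hence the $4$-closure lies in $G.2$. By Theorem~\ref{t:known}(iii), $G.2$ has a base of size $4$, and so has an orbit of length $2|G|$ on $4$-tuples. The $4$-closure is therefore $G$, and conditions (i) and (iii) hold. Condition (ii) holds because $50$ does not divide $|A_7|$.
\end{proof}

\section{$k$-closures of the sporadic groups}

\begin{proof}[Proof of Theorem~\ref{t:rest}(a)]
We apply Proposition~\ref{p:crit} with $k=6$. By Theorem~\ref{t:known}(ii), the collection $\mathcal E$ is empty unless $G$ is $M_{23}$, $M_{24}$, $Co_2$ or $Co_3$. For each of these groups it consists of a single $G$-set $\Sigma$, up to isomorphism \cite{atlas}, so condition (ii) holds.

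The groups $Co_2$ and $Co_3$ are the full automorphism groups of a graph and of a two-graph on $\Sigma$, respectively \cite[Chapter 10]{BvM}. The groups $M_{23}$ and $M_{24}$ are the full automorphism groups of the Steiner systems $S(4,7,23)$ and $S(5,8,24)$ \cite[Chapter 6]{DM}. The blocks of these systems are determined by the family of $5$-sets, respectively $6$-sets, that lie in a block. In each case, then, $G$ is the full stabiliser of a family of subsets of size at most $6$. The $6$-closure preserves this family, so condition (i) holds.

If $G\ne M_{24}$, then there is a base of size $6$, which gives condition (iii). In $M_{24}$, the stabiliser of five distinct points has order $48$, and has orbits of lengths $3$ and $16$ on the other points \cite[Chapter 6]{DM}. So there are stabilisers of six points of orders $16$ and $3$, and condition (iii) holds here too.
\end{proof}

Since $M_{24}$ is $5$-transitive, this also recovers the equality $k(M_{24})=6$ from \cite{FGP}.

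\begin{thebibliography}{99}

\bibitem{AB} M. Anagnostopoulou-Merkouri and T. C. Burness, On the regularity number of a finite group and other base-related invariants, arXiv:2405.15300.

\bibitem{AIPT} M. Arezoomand, M. A. Iranmanesh, C. E. Praeger and G. Tracey, Totally $2$-closed finite groups with trivial Fitting subgroup, \emph{Bull. Math. Sci.} 14 (2024).

\bibitem{Bo} A. Bochert, Ueber die Zahl der verschiedenen Werthe, die eine Function gegebener Buchstaben durch Vertauschung derselben erlangen kann, \emph{Math. Ann.} 33 (1889), 584--590.

\bibitem{BvM} A. E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{B} T. C. Burness, On base sizes for actions of finite classical groups, \emph{J. London Math. Soc.} 75 (2007), 545--562.

\bibitem{BGS} T. C. Burness, R. M. Guralnick and J. Saxl, Base sizes for $\mathcal S$-actions of finite classical groups, \emph{Israel J. Math.} 199 (2014), 711--756.

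\bibitem{BLS} T. C. Burness, M. W. Liebeck and A. Shalev, Base sizes for simple groups and a conjecture of Cameron, \emph{Proc. London Math. Soc.} 98 (2009), 116--162.

\bibitem{BOW} T. C. Burness, E. A. O'Brien and R. A. Wilson, Base sizes for sporadic simple groups, \emph{Israel J. Math.} 177 (2010), 307--334.

\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{FGP} S. D. Freedman, M. Giudici and C. E. Praeger, Total closure for permutation actions of finite nonabelian simple groups, arXiv:2206.02347.

\bibitem{GYZ} T. Gong, Y. Yang and M. R. Zeng, Total $3$-closure for projective special linear groups, arXiv:2608.17878.

\bibitem{HLM} Z. Halasi, M. W. Liebeck and A. Mar\'oti, Base sizes of primitive groups: bounds with explicit constants, \emph{J. Algebra} 521 (2019), 16--43.

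\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{MR} M. Moscatiello and C. M. Roney-Dougal, Base sizes of primitive permutation groups, \emph{Monatsh. Math.} 198 (2022), 411--443.

\bibitem{T} D. E. Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, 1992.

\bibitem{Wh} J. Whiston, Maximal independent generating sets of the symmetric group, \emph{J. Algebra} 232 (2000), 255--268.

\bibitem{W} H. Wielandt, \emph{Permutation Groups through Invariant Relations and Invariant Functions}, lecture notes, Ohio State University, 1969.

\end{thebibliography}

\end{document}
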